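\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\la}{\lambda}

\title{Poisson Structures of Stationary Coupled KdV Flows\\ in $N$ Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary $t_n$ flow of the $M$ component coupled KdV hierarchy has $n$ degrees of freedom and $M+1$ compatible Poisson tensors $\bar\cP_0,\dots,\bar\cP_M$. Its squared eigenfunction representation gives systems with any number $N>n$ of degrees of freedom, and Fordy and Huang asked whether the tensors generalise to these. We answer this for all $M$, $n$ and $N$. The combination $\sum c_m\bar\cP_m$ extends to an algebraic Poisson tensor, invariant under the flow, if and only if $c_0=0$. The missing tensor is recovered, compatibly with the other $M$, when one inverse power is added to the spectral curve.

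The results allow a general inverse square potential, so they cover couplings with the rational Calogero-Moser model. We also give multi-Hamiltonian and Lax formulations of the conformally flat extension of that model.
\end{abstract}

\section{Introduction}

This paper is about multi-Hamiltonian structures of finite dimensional systems obtained from soliton equations. Stationary KdV flows are integrable Hamiltonian systems \cite{BN}, and become bi-Hamiltonian when an integration constant is treated as a variable \cite{AFW}. For the $M$ component coupled KdV (cKdV) hierarchy \cite{AF}, Fordy and Huang \cite{FH1,FH2} constructed $M+1$ Poisson tensors for the stationary $t_1$ and $t_2$ flows, with $M\le3$. Szablikowski, B{\l}aszak and Marciniak \cite{SBM,MB} did so for every $M$ and every flow $t_n$. These tensors live on the stationary manifold, where there are $n$ degrees of freedom.

Using several squared eigenfunctions, Fordy and Huang also obtained superintegrable systems with $N>n$ degrees of freedom. For $t_2$ these have the form
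\begin{equation}\label{intro}
h=\frac12\sum_{i=1}^NP_i^2+U(Q_1,r)+W(Q_2,\dots,Q_N),\qquad r^2=\sum_{i=2}^NQ_i^2,
\end{equation}
with $W=\sum\beta_i/Q_i^2$. Other functions $W$, homogeneous of degree $-2$, give couplings with the Calogero-Moser model \cite{FH0,FH1}. The conclusions of \cite{FH2} pose the problem of generalising the Poisson tensors to $N\ge3$, including these couplings. They also ask for multi-Hamiltonian and Lax formulations of the conformally flat systems of \cite{FH0}.

Our main result (Theorem \ref{main}) is that, for all $M,n\geq1$ and $N>n$,
\begin{quote}
{\em the tensor $\sum_{m=0}^Mc_m\bar\cP_m$ has an algebraic extension to $N$ degrees of freedom, which is Poisson and invariant under the flow, if and only if $c_0=0$.}
\end{quote}
Thus $M$ of the tensors generalise, but the one inherited from the first Hamiltonian operator of the PDE does not. All $M+1$ exist if we allow one new term in the potential (Theorem \ref{exist}). For (\ref{intro}) this term is a multiple of $Q_1/r^4$.

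Adding parameters to make a separable system bi-Hamiltonian is an established technique \cite{ARW,IMM,Bl}, and our formula (\ref{Pm}) is modelled on those of \cite{MB}. What is new in the construction is that the angular motion is arbitrary, and need not even be integrable, and that $\bar\cP_0$ is included. Those papers do not consider whether a prescribed tensor can fail to extend. Known obstructions to bi-Hamiltonian structures \cite{Fe} concern recursion operators near a compact torus. Ours allows tensors of any rank and comes from abelian integrals, in the spirit of the cubic condition of \cite{DM}.

Section \ref{sec:flows} writes the systems in separation coordinates. Section \ref{sec:tensors} constructs the tensors and gives them explicitly for $t_2$. Section \ref{sec:nogo} proves the obstruction, and Section \ref{sec:conf} treats the conformally flat case.

\section{The Stationary Flows}\label{sec:flows}

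Throughout, $\{f,g\}=\cP(df,dg)$, $\cP\,dg=\{\cdot,g\}$ and $(A\wedge B)(df,dg)=A(f)B(g)-A(g)B(f)$. We put
$$q=2n+M,\qquad K=n+M-1.$$

\subsection{The Stationary Manifold}

We recall the description in \cite[Sections 3, 5, 6]{SBM}, using the normalisation of \cite{FH2}. The $t_n$ flow of $u=\sum_{i<M}u_i\la^i-\la^M$ is $u_{t_n}=(\pa_x^3+4u\pa_x+2u_x)P$, where $P(\la)$ is monic of degree $n$. The stationary equation integrates to
\begin{equation}\label{curve}
\tfrac14P_x^2-\tfrac12PP_{xx}-uP^2=F(\la)=\la^q+\sum_{k=0}^Kh_k\la^k,
\end{equation}
with $h_k$ independent of $x$. If $\la_i$ are the zeros of $P$ and $y_i=-\frac12P_x(\la_i)$, then
\begin{equation}\label{dub}
y_i^2=F(\la_i),\qquad \la_{ix}=2y_i/P'(\la_i).
\end{equation}
The $\la_i$ and $h_k$ are local coordinates on the stationary manifold $\cal M$.

This manifold carries compatible Poisson tensors $\bar\cP_0,\dots,\bar\cP_M$. For $\bar\cP_m$ we have $\{\la_i,y_j\}=\la_i^m\delta_{ij}$ and $\{\la_i,\la_j\}=\{y_i,y_j\}=0$, and the $h_k$ with $k\notin[m,m+n-1]$ are Casimirs. There are commuting vector fields $\bar X_1,\dots,\bar X_n$, with $\bar X_n$ the $x$ flow, such that
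\begin{equation}\label{barladder}
\bar\cP_m\,dh_k=\bar X_{k-m+1}\qquad(\bar X_j=0\mbox{ for }j\notin[1,n]).
\end{equation}

\subsection{The Squared Eigenfunction Representation}

Let $\varphi=(\varphi_1,\dots,\varphi_\nu)$ and $r^2=\varphi\cdot\varphi$, and let $W(\varphi)$ be homogeneous of degree $-2$. The system with $N=n-1+\nu$ degrees of freedom is obtained by adjoining
\begin{equation}\label{eig}
P(0)=-\tfrac12r^2,\qquad \varphi_{xx}+u_0\varphi=-\nabla W
\end{equation}
to the stationary equation. The cases in \cite{FH2} are $W=\sum\beta_i/\varphi_i^2$ and $W=\beta/r^2$. Other normalisations used there amount to rescaling $\varphi$. We assume $N>n$, that is, $\nu\ge2$.

Let $S$ be the cotangent bundle of the unit sphere in $\varphi$ space, with canonical tensor $\cP_S$ and Hamiltonian
$$\Phi=\tfrac12\left(r^2\,\varphi_x\cdot\varphi_x-(\varphi\cdot\varphi_x)^2\right)+r^2W .$$
In polar coordinates, the second equation of (\ref{eig}) splits into $r_{xx}+u_0r=2\Phi/r^3$ and the flow of $r^{-2}\cP_S\,d\Phi$ on $S$. Setting $\la=0$ in (\ref{curve}) gives $h_0=-\frac14r^3(r_{xx}+u_0r)$, so the radial equation says that $h_0=-\frac12\Phi$.

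The extended phase space $\cal N$ therefore has coordinates $\la_i$, $\mu_i=y_i/\la_i$, a point of $S$, and the parameters $h_{n+1},\dots,h_K$ (the $b_i$ of \cite{FH2}, up to constant factors). The Hamiltonians $h_1,\dots,h_n$ are found from the linear equations
\begin{equation}\label{sep}
\la_i^2\mu_i^2=F(\la_i),\qquad i=1,\dots,n,
\end{equation}
and there is a natural projection $\pi:{\cal N}\to{\cal M}$. Define
\begin{equation}\label{P1}
\cP_1=\sum_i\pa_{\la_i}\wedge\pa_{\mu_i}+\cP_S,\qquad X_j=\cP_1\,dh_j\quad(0\le j\le n).
\end{equation}
Lagrange interpolation in (\ref{sep}) gives $\pa h_n/\pa\mu_i=2y_i/P'(\la_i)$ and $\pa h_n/\pa h_0=1/P(0)=-2/r^2$. The $h_j$ are in involution (see Section \ref{sec:coords}), so $X_n$ is the $x$ flow. Also $\pi_*X_j=\bar X_j$, while $X_0\ne0$ generates the angular motion.

\section{The Multi-Hamiltonian Formulation for All $N$}\label{sec:tensors}

In this section we keep (\ref{sep}) and (\ref{P1}), but enlarge the family to
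\begin{equation}\label{big}
F(\la)=\sigma(\la)+\sum_{k=-1}^Kh_k\la^k,\qquad h_0=-\tfrac12(\Phi+\beta),
\end{equation}
where $\sigma$ and $W$ are arbitrary smooth functions. The parameters $\beta,h_{-1},h_{n+1},\dots,h_K$ are coordinates, and are Casimirs of $\cP_1$. The first just adds $\beta/r^2$ to $W$, so only $h_{-1}$ is new. The stationary flow is the case $\sigma=\la^q$, $\beta=h_{-1}=0$.

In the original coordinates ($\la_i$, $\mu_i$, the point of $S$ and the parameters), put
$$\pa_0=-2\frac{\pa}{\pa\beta},\qquad \pa_k=0\quad(1\le k\le n),\qquad \pa_k=\frac{\pa}{\pa h_k}\quad(k=-1\mbox{ or }k>n).$$

\subsection{Defining the Coordinates}\label{sec:coords}

We work on the dense set where the $\la_i$ are distinct, $\la_iy_i\neq0$ and $d\Phi\ne0$. Choose local Darboux coordinates $(\tau,p,s)$ on $S$, with $p=-\frac12\Phi$ and $\{\tau,p\}=1$. Here $s$ stands for the remaining pairs, and $p=h_0+\frac12\beta$. The generating function $\sum_i\int^{\la_i}\sqrt F\,d\la/\la+(h_0+\frac12\beta)\tau$ gives
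\begin{equation}\label{theta}
\theta_j=\delta_{j0}\,\tau+\sum_i\int^{\la_i}\omega_j,\qquad \omega_j=\frac{\la^{j-1}d\la}{2y},\qquad y^2=F(\la),
\end{equation}
for $0\le j\le n$, with fixed lower limits. For fixed parameters, $(\theta_j,h_j,s)$ are Darboux coordinates for $\cP_1$. Hence the $h_j$ are in involution and $X_j=\pa/\pa\theta_j$.

We use two charts on the extended space:
$$(\theta_0,\dots,\theta_n;\;h_{-1},\dots,h_K;\;p,s)\qquad\mbox{and}\qquad(\la_1,\dots,\la_n,\tau;\;h_{-1},\dots,h_K;\;p,s).$$
Let $D_k$ and $Y_k$ denote $\pa/\pa h_k$ in the first and second chart respectively. Then
\begin{equation}\label{YD}
Y_k=D_k+\sum_{l=0}^n(Y_k\theta_l)X_l,\qquad Y_k\theta_l=-\frac14\sum_i\int^{\la_i}\frac{\la^{k+l-1}d\la}{y^3}.
\end{equation}
In the first chart, $\cP_1$ is the sum of $\sum_jX_j\wedge D_j$, $X_0\wedge\pa_p$ and the canonical tensor in $s$. In particular, it has constant coefficients.

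\subsection{The Poisson Tensors}

For $0\le m\le M$, $m\ne1$, define $\cP_m=\sum_{j=0}^nX_j\wedge D_{j+m-1}$, which also has constant coefficients. By (\ref{YD}), $Y_{j+m-1}\theta_l$ is symmetric in $j$ and $l$. The integrals therefore cancel in the wedge product, and
\begin{equation}\label{PY}
\cP_m=\sum_{j=0}^nX_j\wedge Y_{j+m-1}.
\end{equation}
Since $Y_k$ fixes the $\la_i$ and the point of $S$, equations (\ref{sep}) and (\ref{big}) give
$$Y_k=\sum_i\frac{\la_i^{k-1}}{2y_i}\,\pa_{\mu_i}+\pa_k .$$
Applying $\cP_1d$ to the $i$th equation of (\ref{sep}) gives $\sum_j\la_i^jX_j=2\la_iy_i\,\pa_{\la_i}$, modulo $\pa_{\mu_i}$. Substituting both formulae into (\ref{PY}), we find
\begin{equation}\label{Pm}
\cP_m=\sum_{i=1}^n\la_i^{m-1}\,\pa_{\la_i}\wedge\pa_{\mu_i}+\sum_{j=0}^nX_j\wedge\pa_{j+m-1},\qquad m\ne1 .
\end{equation}
This expression is independent of the local choices. Tensors with constant coefficients in a common chart are Poisson and compatible, and the resulting identities extend by continuity. We have proved the following.

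\begin{theorem}\label{exist}
For all $M,n\ge1$, $N>n$, $\sigma$ and $W$, the tensors $\cP_0,\dots,\cP_M$ of (\ref{P1}) and (\ref{Pm}) are Poisson and mutually compatible, and
$$\cP_m\,dh_k=X_{k-m+1}\qquad(X_j=0\mbox{ for }j\notin[0,n]).$$
For $m\ge1$, $\beta$ and $h_{-1}$ are Casimirs. Hence, when $\sigma=\la^q$, the tensors $\cP_1,\dots,\cP_M$ restrict to $\cal N$, where $\pi$ maps them to $\bar\cP_1,\dots,\bar\cP_M$.
\end{theorem}

The tensor $\cP_0$ does not restrict to $\cal N$, because $\cP_0\,dh_{-1}=X_0\neq0$.

\subsection{The $t_2$ Flow in Parabolic Coordinates}

Take $n=2$ and $M=3$. To compare with \cite{FH2}, we rescale $\la$ so that $\la_1=u$ and $\la_2=-v$, where now $u,v=\sqrt{Q_1^2+r^2}\pm Q_1$. Thus $\la_1+\la_2=2Q_1$ and $\la_1\la_2=-r^2$. Write (\ref{sep}) as
$$2\la^2\mu^2=2\sigma(\la)-\frac{\kappa_0}{\la}-(\Phi+\kappa_1)+f\la+h\la^2+\tfrac12\kappa_2\la^3-\tfrac12\kappa_3\la^4,$$
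with $2\sigma(u)=-uA_1(u)$ and $2\sigma(-v)=-vA_2(v)$. Solving, with $p_r$ conjugate to $r$, gives
\begin{align*}
h&=\tfrac12(P_1^2+p_r^2)+\frac{A_1+A_2}{u+v}+\frac{\Phi+\kappa_1}{r^2}-\kappa_2Q_1+\tfrac12\kappa_3(4Q_1^2+r^2)-\frac{2\kappa_0Q_1}{r^4},\\
f&=p_r(rP_1-Q_1p_r)+\frac{vA_1-uA_2}{u+v}-\frac{2(\Phi+\kappa_1)Q_1}{r^2}-\tfrac12\kappa_2r^2+\kappa_3Q_1r^2+\frac{\kappa_0(4Q_1^2+r^2)}{r^4}.
\end{align*}
The function $h$ has the form (\ref{intro}). In the coordinates $(Q_1,r,P_1,p_r)$, the first sum in (\ref{Pm}) is $\cQ_m={\cal R}^{m-1}\cQ_1$, where $\cQ_1$ is canonical and
$${\cal R}=\begin{pmatrix}2Q_1&r&0&0\\ r&0&0&0\\ 0&p_r&2Q_1&r\\ -p_r&0&r&0\end{pmatrix}$$
is the recursion operator of \cite{FH2}. Writing $X_g=\cP_1dg$, we obtain
\begin{align*}
\cP_0&=\cQ_0-X_f\wedge\pa_{\kappa_1}+X_\Phi\wedge\pa_{\kappa_0},\\
\cP_2&=\cQ_2+2X_h\wedge\pa_{\kappa_2},\\
\cP_3&=\cQ_3+2X_f\wedge\pa_{\kappa_2}-2X_h\wedge\pa_{\kappa_3},
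\end{align*}
and three quadri-Hamiltonian flows:
\begin{align*}
X_h&=\cP_0\,df=\cP_1\,dh=\cP_2\,d(\tfrac12\kappa_2)=\cP_3\,d(-\tfrac12\kappa_3),\\
X_f&=\cP_0\,d(-\Phi-\kappa_1)=\cP_1\,df=\cP_2\,dh=\cP_3\,d(\tfrac12\kappa_2),\\
X_\Phi&=\cP_0\,d\kappa_0=\cP_1\,d\Phi=\cP_2\,d(-f)=\cP_3\,d(-h).
\end{align*}
When $N=2$ we have $X_\Phi=0$, and setting $\kappa_0=0$ returns the four tensors of \cite{FH2}.

\begin{rem}[Calogero-Moser couplings]
For $N$ particles at $x_1,\dots,x_N$, take orthonormal coordinates with $Q_1=N^{-1/2}\sum x_i$. Then $W=g^2\sum_{i<j}(x_i-x_j)^{-2}$ is an allowed function of $Q_2,\dots,Q_N$. The formulae above therefore apply to the Calogero-Moser model, for any $N$, coupled to any potential of the parabolic class.
\end{rem}

\section{The Obstruction to Extending $\bar\cP_0$}\label{sec:nogo}

We return to the stationary flow on $\cal N$, with $F$ given by (\ref{curve}), and work over $\mathbb C$. We assume that $W$ is algebraic. Any parameters on which $W$ depends algebraically, such as $\beta$ or the $\beta_i$, may be included among the coordinates of $\cal N$. For constants $c_m$, put $c(\la)=\sum_{m=0}^Mc_m\la^m$ and $\bar\cP_c=\sum c_m\bar\cP_m$, with $c_m=0$ outside this range.

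\begin{Def}\label{def}
An {\em algebraic extension} of $\bar\cP_c$ is a Poisson tensor $\Pi$ on an open subset of $\cal N$, whose components are algebraic functions, such that
\begin{enumerate}
\item[(i)] $\Pi$ is invariant under the $x$ flow $X_n$;
\item[(ii)] $\pi_*(\Pi\,dh_k)=\bar\cP_c\,dh_k$ for $0\le k\le K$.
\end{enumerate}
\end{Def}

Condition (i) holds whenever the flow is Hamiltonian for $\Pi$. Condition (ii) holds if $\pi$ is a Poisson map, and also if $\Pi$ satisfies the ladder relations (\ref{barladder}) with $X_j$ in place of $\bar X_j$. Nothing is assumed about rank or about compatibility with $\cP_1$.

We use the charts $(\theta,I)$ and $(\la,\tau,I)$, where $I=(h_0,\dots,h_K,s)$ and $s$ now includes any parameters of $W$ that have been made coordinates. A level set of $I$ is an open piece of $C^n\times\Delta$. Here $C$ is the smooth completion of $y^2=F(\la)$ and $\Delta$ is a disc in the $\tau$ plane.

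The curve $C$ has genus $\lfloor(q-1)/2\rfloor\ge n$. The differentials $\omega_1,\dots,\omega_n$ are holomorphic, while $\omega_0$ has just two simple poles, at $p_\pm=(0,\pm\sqrt{h_0})$. So $\omega_0,\dots,\omega_n$ are linearly independent modulo exact differentials.

We call $h=(h_0,\dots,h_K)$ {\em generic} if its entries are algebraically independent over $\mathbb Q$. Such points are dense.

\subsection{First Integrals on a Level Set}

Let $J$ be the Jacobian of $C$, and $\cal J$ the generalised Jacobian with modulus $p_++p_-$. We use the following standard facts \cite{Se}. The group $\cal J$ is an extension of $J$ by $\mathbb C^*$, whose class is $p_+-p_-\in J$, up to sign. The Abel map identifies its invariant 1-forms with the differentials on $C$ having at most simple poles at $p_\pm$. The forms vanishing on $\mathbb C^*$ are the holomorphic differentials.

\begin{lemma}\label{groups}
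For generic $h$, the only connected algebraic subgroups of $\cal J$ are $0$, $\mathbb C^*$ and $\cal J$.
\end{lemma}

\begin{proof}
First, $J$ is simple. For $q=3,4$ it is an elliptic curve. For $q\ge5$, note that $F$ specialises to $\la^q-\la-1$, whose Galois group over $\mathbb Q$ is $S_q$ \cite{Os}. So $F$ has Galois group $S_q$ over $\mathbb Q(h)$. Zarhin's theorem \cite{Za} states that, in characteristic zero, if $F$ has degree $q\ge5$ and Galois group $S_q$ or $A_q$, then the Jacobian of $y^2=F$ has endomorphism ring $\mathbb Z$ over the algebraic closure.

Second, $p_+-p_-$ is not torsion. It defines a section of the family of Jacobians over the irreducible variety of those $(\sqrt{h_0},h_1,\dots,h_K)$ for which $F$ has distinct roots. If it had finite order at a generic point, it would be a torsion section. It vanishes where $h_0=0$, and torsion of given order is unramified over the base, so it would vanish identically. This is impossible in positive genus.

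A connected subgroup other than $0$ and $\mathbb C^*$ now maps onto $J$. If it were proper, this map would be an isogeny, and the class of the extension would be torsion.
\end{proof}

Let $\cal K$ be the field of meromorphic functions on $C^n\times\Delta$. The forms $d\theta_0,\dots,d\theta_n$ are a basis for the meromorphic 1-forms over $\cal K$, with dual basis $X_0,\dots,X_n$.

\begin{lemma}\label{noint}
For generic $h$, a function which is algebraic over $\cal K$ and annihilated by $X_n$ is constant.
\end{lemma}

\begin{proof}
The coefficients of its minimal polynomial are also annihilated by $X_n$, so it is enough to consider elements of $\cal K$.

Let $\Omega$ be the $\cal K$-span of the differentials of all first integrals of $X_n$ in $\cal K$. The $X_j$ commute with $X_n$, so their Lie derivatives preserve $\Omega$. They act on $\sum a_l\,d\theta_l$ by differentiating the coefficients, so the reduced echelon basis of $\Omega$ has constant coefficients. Writing $\theta_\alpha=\sum\alpha_j\theta_j$ for $\alpha=\sum\alpha_j\omega_j$, we see that $\Omega$ is spanned by the $d\theta_\alpha$, with $\alpha$ in some subspace $E\subset\langle\omega_0,\dots,\omega_{n-1}\rangle$. Suppose that $k=\dim E\ge1$.

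Choose $k$ independent first integrals $g=(g_1,\dots,g_k)$ in $\cal K$, and a general point $(\xi^0,\tau^0)\in C^n\times\Delta$. Near this point, $g$ is an invertible function of $\theta_E=(\theta_\alpha)$, where $\alpha$ runs over a basis of $E$. For $\tau$ near $\tau^0$, consider, near $(\xi^0,\xi^0)$, the set
$$Z_\tau=\{(\xi,\xi'):\theta_E(\xi,\tau)=\theta_E(\xi',\tau^0)\}=\{(\xi,\xi'):g(\xi,\tau)=g(\xi',\tau^0)\}.$$
The forms $\sum_i\omega_j(\xi_i)$, $0\le j<n$, are independent at $\xi^0$, by the Vandermonde determinant. So the first description makes $Z_\tau$ a nonempty manifold of dimension $2n-k$, which we may take to be connected. The second shows that it is an open piece of an irreducible algebraic variety, because $g(\cdot,\tau)$ is rational on $C^n$.

Let $A:C^n\dashrightarrow\cal J$ be the Abel map, and put $\delta(\xi,\xi')=A(\xi)-A(\xi')$. Every form in $E$ pulls back to zero on $Z_\tau$ under $\delta$. Invariant forms are additive, so $E$ vanishes on the connected algebraic group $H_\tau$ generated by $\delta(Z_\tau)-\delta(Z_\tau)$. By Lemma \ref{groups}, $H_\tau\subset\mathbb C^*$.

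For $\tau=\tau^0$ this says that $\xi$ and $\xi'$ have the same image in $J$. The map $C^n\to J$ is an immersion at $\xi^0$, since $\omega_1,\dots,\omega_n$ are holomorphic. Hence $Z_{\tau^0}$ is the diagonal, and $k=n$. Then $\omega_0\in E$, so $H_\tau=0$ for each $\tau$.

Thus $\delta$ takes a constant value $a_\tau$ on $Z_\tau$, which is now the graph of a local biholomorphism. Translation by $a_\tau$ therefore preserves the Zariski closure $\Theta$ of $A(C^n)$, which has dimension $n$. On $Z_\tau$ we have $\sum_i\int_{\xi_i'}^{\xi_i}\omega_0=\tau^0-\tau$, so there are infinitely many distinct $a_\tau$. The stabiliser of $\Theta$ then has positive dimension, and contains $\mathbb C^*$ by Lemma \ref{groups}. It follows that the image of $\Theta$ in $J$ has dimension less than $n$, contradicting the immersion property. Hence $k=0$.
\end{proof}

\begin{lemma}\label{prim}
Let $h$ be generic and $G=g+\sum_i\int^{\xi_i}\eta$, where $g$ is algebraic over $\cal K$ and $\eta$ is a meromorphic differential on $C$. If $X_nG=0$, there are constants $e_l$ such that $G-\sum_{l<n}e_l\theta_l$ is constant and $\eta-\sum_{l<n}e_l\omega_l$ is exact.
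\end{lemma}

\begin{proof}
Each $X_lG$ is algebraic over $\cal K$ and annihilated by $X_n$, so it is a constant $e_l$. This proves the first claim. Fixing general values of $\tau,\xi_2,\dots,\xi_n$, we see that $\eta-\sum e_l\omega_l$ has a primitive which is algebraic over the function field of $C$. Its trace, divided by its degree, is a meromorphic primitive.
\end{proof}

\subsection{The Admissible Differentials}

Call $w\in\langle\la^{-1},1,\dots,\la^K\rangle$ {\em admissible} if, for each $j=1,\dots,n$, the differential $\la^{j-1}w\,d\la/y^3$ is a combination of $\omega_0,\dots,\omega_{n-1}$, modulo exact differentials. Define
$$w_1=\frac F\la-\frac{F'}q=\frac{h_0}\la+\hat w,\qquad \hat w=\sum_{k=1}^K\Bigl(1-\frac kq\Bigr)h_k\la^{k-1}.$$
The identity
\begin{equation}\label{exact}
d\Bigl(\frac ay\Bigr)=\frac{(2a'F-aF')\,d\la}{2y^3},
\end{equation}
with $a=\la^{j-1}$, shows that $w_1$ is admissible. More precisely, modulo exact differentials,
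\begin{equation}\label{w1}
\frac{\la^{j-1}w_1\,d\la}{y^3}\equiv2\Bigl(1-\frac{2(j-1)}q\Bigr)\omega_{j-1}.
\end{equation}

We call the case $n=1$, $M$ even {\em exceptional}. In that case let $a$ be the polynomial part of $\sqrt F$ at infinity, and put $w_2=2a'F-aF'$. Writing $F=a^2+R$, with $\deg R<q/2$, we have $w_2=2a'R-aR'$. So $w_2$ has degree at most $q-2=K$ and is admissible. It is nonzero, since $a/y$ is not constant. In all other cases put $w_2=0$.

\begin{lemma}\label{adm}
For generic $h$, the admissible $w$ are spanned by $w_1$ and $w_2$. The polynomial ones are the multiples of $w_2$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $w_1$, we may suppose that $w$ is a polynomial. Let $w\ne0$.

The exact differentials in question are odd in $y$. Away from infinity they have at most double poles at branch points, and at most simple poles elsewhere. They therefore have the form (\ref{exact}) with $a$ a polynomial. Thus
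\begin{equation}\label{ab}
\la^{j-1}w=b_jF+2a_j'F-a_jF',\qquad j=1,\dots,n,
\end{equation}
with $a_j$ polynomial and $b_j\in\langle\la^{-1},\dots,\la^{n-2}\rangle$. Since $F(0)\ne0$, each $b_j$ is a polynomial.

The left side of (\ref{ab}) has degree at most $q-2$, and $b_jF$ has degree at most $q+n-2$. If $a_j\neq0$ and $\deg a_j\ne q/2$, then $2a_j'F-a_jF'$ has degree exactly $\deg a_j+q-1$. Hence
\begin{equation}\label{degs}
\deg a_j\le n-1\qquad\mbox{or}\qquad\deg a_j=q/2 .
\end{equation}

At the $q$ roots of $F$ we have $a_jF'=-\la^{j-1}w$. So $a_{j+1}-\la a_j$ vanishes at these roots. Its degree is at most $q/2+1<q$, so $a_j=\la^{j-1}a_1$. Moreover $a_1$ is not constant. Otherwise the same argument would give $w=-a_1F'$, which is impossible because $w\ne0$ and $\deg w\le q-2$.

It follows that $\deg a_n\ge n$, so $\deg a_n=q/2$ and $M$ is even. If $n\ge2$, then $\deg a_{n-1}=q/2-1\ge n$, contradicting (\ref{degs}). So we are in the exceptional case, and $b_1=0$. Every nonzero polynomial solution has $\deg a_1=q/2$, so these solutions span a space of dimension at most one.
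\end{proof}

\subsection{The Jacobi Identity}

Suppose that $\Pi$ is an algebraic extension of $\bar\cP_c$, with bracket $\{\cdot,\cdot\}$. We restrict to a small neighbourhood of a general point.

On each level set of $I$, the components of $\Pi$ in the chart $(\la,\tau,I)$ are algebraic over $\cal K$. Indeed, an algebraic function on $\cal N$ satisfies an equation whose coefficients are polynomial in the $\la_i$ and holomorphic in $(\tau,I)$, and the change to the coordinates $\tau,s$ involves only holomorphic functions of $(\tau,I)$. We apply the lemmas for generic $h$. The resulting identities then hold throughout, by density.

By (i), every bracket between two of the coordinates $(\theta,I)$ is annihilated by $X_n$. By (ii),
\begin{equation}\label{known}
\{h_l,h_k\}=0,\qquad\{\theta_j,h_k\}=c_{k-j+1}\quad(1\le j\le n).
\end{equation}
In the chart $(\la,\tau,I)$ we have $d\theta_j=\vartheta_j+\sum_k(Y_k\theta_j)\,dh_k$. Here $\vartheta_j=\delta_{j0}d\tau+\sum_i\omega_j(\xi_i)$ has coefficients in $\cal K$, and $Y_k\theta_j$ is given by (\ref{YD}).

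\paragraph{The brackets with $s$:}
Let $s_a$ be one of the coordinates $s$. By Lemma \ref{noint}, $\{h_k,s_a\}$ depends only on $I$. With $w=\sum_k\{h_k,s_a\}\la^k$, we have
$$\{\theta_j,s_a\}=\Pi(\vartheta_j,ds_a)-\frac14\sum_i\int^{\xi_i}\frac{\la^{j-1}w\,d\la}{y^3}.$$
Lemma \ref{prim} shows that $w$ is admissible, so it is a multiple of $w_2$. Consequently
\begin{equation}\label{vert}
\sum_k\{\alpha,h_k\}\la^k\in\langle w_2\rangle\qquad\mbox{for every function }\alpha(I).
\end{equation}

\paragraph{The brackets with $\theta_0$:}
By (\ref{known}), $z_k=\{\theta_0,h_k\}$ equals $\Pi(\vartheta_0,dh_k)$, so Lemma \ref{noint} shows that it depends only on $I$. Put $z=\sum_kz_k\la^k$. For $1\le j\le n$,
\begin{align*}
\{\theta_0,\theta_j\}&=\Pi(\vartheta_0,\vartheta_j)+\sum_k\left(z_k\,Y_k\theta_j-c_{k-j+1}\,Y_k\theta_0\right)\\
&=\Pi(\vartheta_0,\vartheta_j)-\frac14\sum_i\int^{\xi_i}\frac{\la^{j-1}(z-c/\la)\,d\la}{y^3}.
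\end{align*}
By Lemma \ref{prim}, $z-c/\la$ is admissible. Its coefficient of $\la^{-1}$ is $-c_0$, so Lemma \ref{adm} gives $z-c/\la=-(c_0/h_0)w_1+e(I)\,w_2$, for some function $e$. Equivalently,
\begin{equation}\label{z}
z=z^0+e\,w_2,\qquad z^0=\frac{c-c_0}\la-\frac{c_0}{h_0}\,\hat w .
\end{equation}
Now take $j=1$. By (\ref{w1}), the integrand (including the factor $-\frac14$) is $c_0\omega_0/(2h_0)$ modulo exact differentials. Lemma \ref{prim} and the independence of the $\omega_l$ give
\begin{equation}\label{t01}
\{\theta_0,\theta_1\}=\frac{c_0}{2h_0}\,\theta_0+\alpha(I),
\end{equation}
for some function $\alpha$.

\paragraph{The Jacobi identity for $(\theta_0,\theta_1,h_k)$:}
By (\ref{known}) and (\ref{t01}), this identity reads
$$\frac{c_0}{2h_0}\,z_k+\{\alpha,h_k\}+\{\theta_1,z_k\}=0 .$$
On functions of $h$, the bracket $\{\theta_1,\cdot\}$ acts as $D=\sum_mc_m\,\pa/\pa h_m$. Multiplying by $\la^k$, summing, and using (\ref{vert}) and (\ref{z}), we obtain
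$$\frac{c_0}{2h_0}\,z^0+Dz^0\in\langle w_2,Dw_2\rangle .$$
Since $Dz^0=c_0^2\hat w/h_0^2-c_0D\hat w/h_0$, the left side equals $c_0T/(2h_0^2)$, where
$$T=\sum_{k=1}^K\left(c_0\Bigl(1-\frac kq\Bigr)h_k-c_k\Bigl(1-\frac{2k}q\Bigr)h_0\right)\la^{k-1}.$$
Suppose that $c_0\neq0$. Then $T\in\langle w_2,Dw_2\rangle$ on an open set of $h$. Outside the exceptional case this means $T=0$, which is false because $T$ depends on $h_1$.

In the exceptional case write $q=2\ell$, with $\ell\ge2$. Consider the determinant formed from the coefficients of $1$, $\la^{\ell-1}$ and $\la^\ell$ in $T$, $Dw_2$ and $w_2$. It is a polynomial in $h$, so it must vanish identically. However, at $F=\la^q+\epsilon\la$ we have $a=\la^\ell$, and
$$T=c_0\Bigl(1-\frac1q\Bigr)\epsilon,\qquad w_2=(q-1)\epsilon\la^\ell .$$
At $\epsilon=0$ we also have
$$Dw_2=q\la^{\ell-1}c-\la^\ell c'+2\la^q(Da)'-q\la^{q-1}Da,$$
in which $\la^{\ell-1}$ has coefficient $qc_0$. The determinant is therefore $(q-1)^2c_0^2\epsilon^2+O(\epsilon^3)$, a contradiction.

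Hence $c_0=0$. Conversely, if $c_0=0$ then $\sum_{m\ge1}c_m\cP_m$ is an algebraic extension, by Theorem \ref{exist}. This completes the proof of our main result.

\begin{theorem}\label{main}
Let $M,n\ge1$ and $N>n$, and let $W$ be any algebraic function, homogeneous of degree $-2$. Then $\sum_{m=0}^Mc_m\bar\cP_m$ has an algebraic extension to the stationary $t_n$ flow in $N$ degrees of freedom if and only if $c_0=0$. This holds whichever parameters of $W$ are treated as coordinates.
\end{theorem}

\begin{rem}
For $M=1$, the theorem applies to the Garnier system ($N\ge2$) and the H\'enon-Heiles system ($N\ge3$) of \cite{FH1}. Of their Poisson pencils, only the multiples of the canonical tensor extend. In general, the theorem shows that no parameter of $W$ can replace the parameter $h_{-1}$ of Theorem \ref{exist}.
\end{rem}

\begin{rem}
Some restriction on the class of tensors is necessary. The tensor $\sum_{j\ge1}\pa_{\theta_j}\wedge\pa_{h_{j-1}}$ is Poisson and satisfies (i) and (ii) for $\bar\cP_0$, but it is only locally defined and involves abelian integrals.
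\end{rem}

\section{The Conformally Flat Case}\label{sec:conf}

The conformally flat systems of \cite[Section 6]{FH0} have $N=3$ and
\begin{equation}\label{conf}
H=\varrho\left(\frac12\sum_{i=1}^3P_i^2+\frac{A_1(u)+A_2(v)}{u+v}+\frac{B(\zeta)}{Q_2^2}\right),\qquad
\frac1\varrho=\frac{\chi_1(u)+\chi_2(v)}{u+v}+\frac{\chi_3(\zeta)}{uv},
\end{equation}
where $\zeta=Q_3/Q_2$ and the functions $A_i$, $B$, $\chi_i$ are arbitrary. Here $\Phi=\frac12(1+\zeta^2)^2p_\zeta^2+(1+\zeta^2)B$.

Keep $\la_i$ and $\sigma$ as in the parabolic case, and define $e(\la)$ by $2e(u)=u\chi_1(u)$ and $2e(-v)=v\chi_2(v)$. For any $M\geq 1$, impose (\ref{sep}) with
\begin{equation}\label{confF}
F=\sigma+\sum_{k=-1}^Mh_k\la^k+e(\la)\sum_{k=-1}^{M-1}g_k\la^k,\qquad h_0=-\tfrac12(\Phi+\beta)+\tfrac12\chi_3\,g_0 .
\end{equation}
These three relations determine $h_0$, $h_1$ and $g_0$, and the other coefficients are parameters. Eliminating $h_0$ and $h_1$ shows that $g_0=H$ when the parameters vanish. In general they only alter $A_i$ and $B$, and we continue to write $H=g_0$.

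\subsection{The Poisson Tensors}

Let $\cP_1$ be canonical. Let $\pa_0=-2\pa/\pa\beta$ and $\pa_1=0$, with $\pa_k=\pa/\pa h_k$ otherwise.

\begin{Prop}
The tensor $\cP_1$ and the tensors
$$\cP_m=\cQ_m+X_0\wedge\pa_{m-1}+X_1\wedge\pa_m+X_H\wedge\frac{\pa}{\pa g_{m-1}},\qquad0\le m\le M,\quad m\ne1,$$
are Poisson and mutually compatible. For $0\le m\le M$,
$$X_H=\cP_m\,dg_{m-1},\qquad X_0=\cP_m\,dh_{m-1},\qquad X_1=\cP_m\,dh_m .$$
\end{Prop}

\begin{proof}
Put $p=h_0+\frac12\beta$ and solve the second relation of (\ref{confF}) for $p_\zeta$ as a function of $(\zeta,p,H)$. The generating function $\sum_i\int\sqrt F\,d\la/\la+\int p_\zeta\,d\zeta$ gives variables $\theta_0,\theta_1,\theta_H$, conjugate to $h_0,h_1,H$. In the chart $(\theta,h,g,p)$, the tensor $\cP_1$ is constant and $X_j=\pa/\pa\theta_j$.

Write $(e_0,e_1,e_H)=(1,\la,e)$ and fix $m\ne1$. Let $D_{(j)}$ and $Y_{(j)}$ be the derivatives with respect to the coefficient of $\la^{m-1}e_j$ in (\ref{confF}), in the charts $(\theta,h,g,p)$ and $(\la,\zeta,h,g,p)$ respectively. This coefficient is never $H$, so $Y_{(j)}$ fixes $p_\zeta$. Hence
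$$Y_{(j)}\theta_l=-\frac14\sum_i\int^{\la_i}\frac{\la^{m-2}e_je_l\,d\la}{y^3},$$
which is symmetric in $j$ and $l$. Therefore $\sum_jX_j\wedge Y_{(j)}$ equals the constant tensor $\sum_jX_j\wedge D_{(j)}$. Finally, $Y_{(j)}\mu_i=\la_i^{m-2}e_j(\la_i)/(2y_i)$, and $\sum_je_j(\la_i)X_j=2\la_iy_i\pa_{\la_i}$ modulo $\pa_{\mu_i}$. As in (\ref{Pm}), this identifies the tensor with $\cP_m$.
\end{proof}

\subsection{The Lax Representation}

We use a matrix of Mumford type, as was done for Benenti systems in \cite{BD}. Put
$$P=\la^2-2Q_1\la-r^2,\qquad V=\tfrac12(P_1\la+Q_2P_2+Q_3P_3),\qquad E=\frac{F-V^2}P .$$
Since $V(\la_i)=\la_i\mu_i$, the function $E$ is regular at the $\la_i$. Let a dot denote the flow of $H$.

\begin{Prop}
The flow of (\ref{conf}) satisfies $\dot L=[U,L]$, where
$$L=\begin{pmatrix}V&P\\E&-V\end{pmatrix},\qquad U=\begin{pmatrix}0&2\varrho\\(2\varrho E-\dot V)/P&0\end{pmatrix}.$$
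The characteristic equation of $L$ is $y^2=F(\la)$. Both matrices are rational in $\la$ when $\sigma$ and $e$ are.
\end{Prop}

\begin{proof}
The diagonal entries of the Lax equation hold by the definition of $U$. From $\dot Q_i=\varrho P_i$ we get $\dot P=-4\varrho V$, which is the upper right entry. Differentiating $V^2+PE=F$ then gives $P\dot E=2V(2\varrho E-\dot V)$. This is the lower left entry, and also shows that $U$ has no pole at the $\la_i$.
\end{proof}

As with the Lax matrices of \cite{FH2}, $L$ carries the commuting integrals and the motion of $(Q_1,r)$. The angle is then found by quadrature.

\section{Conclusions}

Passing from $n$ to $N>n$ degrees of freedom adds an angular flow, linearised by a differential of the third kind on the spectral curve. The tensors $\bar\cP_1,\dots,\bar\cP_M$ already have a Casimir which can serve as the Hamiltonian of this flow. For $\bar\cP_0$ the Hamiltonian would be the coefficient of $\la^{-1}$, which the stationary curve lacks. Theorem \ref{main} shows that no algebraic construction avoids this, and Theorem \ref{exist} shows that supplying the coefficient is enough.

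We have not classified the invariant Poisson tensors on $\cal N$ which fail condition (ii) of Definition \ref{def}. Nor have we treated smooth, non-algebraic tensors near a compact real level set. Another natural question concerns eigenfunctions at several spectral values. There we expect $\bar\cP_c$ to extend precisely when $c$ vanishes at each repeated value, but we have not proved this.

\end{document}
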